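\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[An amenable group without the R\'ev\'esz property]
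{R\'ev\'esz's rearrangement theorem fails for an amenable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\'ev\'esz's theorem says that every continuous function on the circle is a uniform limit of finite subsums of its Fourier series. Hamm, Hayes and Petrosyan introduced the corresponding property for reduced group $\ca$-algebras and proposed the free group as a group without it. Mei and Vargas-Loaiza recently showed that all hyperbolic groups and all groups of polynomial growth have the property. We prove that it can fail, even in the presence of amenability. We construct a finitely generated elementary amenable group $G$ and an element of $\ca_r(G)$ at positive distance from the set of all finite subsums of its own Fourier series. The main step is a random construction of polynomials on finite groups for which a subsum of bounded norm must retain almost all of the terms or almost none. This reduces the problem to one about $\{0,1\}$-valued multipliers on $\bZ^2$, which we solve with the quantitative idempotent theorem of Green and Sanders.
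\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable discrete group, which we identify with its image in the reduced $\ca$-algebra $\ca_r(\Gamma)$. Each $f\in\ca_r(\Gamma)$ has Fourier coefficients $\hat f(g)=\langle f\delta_e,\delta_g\rangle$, and each finite set $E\subseteq\Gamma$ gives a \textit{partial sum}
\[
S_Ef:=\sum_{g\in E}\hat f(g)\,g .
\]
For $\Gamma=\bZ$ the usual partial sums need not converge in norm. R\'ev\'esz \cite{Rev} proved that nevertheless, for every $f\in C(\bT)$, there is an increasing sequence of finite sets $E_n$ with union $\bZ$ so that $\|f-S_{E_n}f\|\to0$. In other words, some rearrangement of the Fourier series converges uniformly along a subsequence. (Ul'yanov's problem, whether one can avoid passing to a subsequence, has just been answered in the negative \cite{Uly}.)

Following Hamm, Hayes and Petrosyan \cite[Definition 4]{HHP}, we say that $\Gamma$ has the \textit{R\'ev\'esz property} if the same conclusion holds for every $f\in\ca_r(\Gamma)$. They conjectured that groups of polynomial growth have this property and that the free group on two generators does not. The first conjecture was confirmed, and the second refuted, by the following result.

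\begin{proposition}[Mei and Vargas-Loaiza \cite{MV}]\label{P:MV}
A finitely generated group which is hyperbolic or has polynomial growth has the R\'ev\'esz property.
\end{proposition}

This leaves open whether there is a group without the property, and we know of no example in the literature. The proof of Proposition~\ref{P:MV} has two steps. One first approximates $f$ by a weighted sum $\sum_g m(g)\hat f(g)g$, with $m\colon\Gamma\to[0,1]$ finitely supported. One then rounds each weight at random to $0$ or $1$, and uses rapid decay to control the error. The first step is available in every amenable group, so for these groups the only question is whether the weights can be rounded by some method. In Theorem~\ref{T:main} we show that in general they cannot. Our group $G$ is a finitely generated extension of a locally finite group by $\bZ^2$ (Definition~\ref{D:group}).

The difficulty is that Fourier coefficients are square summable. Far from the identity $f$ consists of many tiny terms, and one expects that a well chosen half of them will imitate the weight $1/2$. Theorem~\ref{T:rigid} provides polynomials on finite subgroups of $G$ for which this is impossible: a partial sum of bounded norm keeps almost everything or almost nothing. We place one such polynomial over each point of a sparse subset of $\bZ^2$. A partial sum close to the resulting element $f$ then determines a $\{0,1\}$-valued function on that subset. We arrange $f$ so that this function must have small multiplier norm on each member of a chain of overlapping progressions. By Proposition~\ref{P:chain}, such a function cannot change from $0$ to $1$ along the chain, and so the partial sum cannot be finite.

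The one deep result that we use is the quantitative form, due to Green and Sanders \cite{GS}, of Cohen's idempotent theorem \cite{Coh}. We also borrow two well-known techniques. One is the use of lower bounds on the dimensions of representations to obtain mixing, as in Gowers' work on quasirandom groups \cite{Gow}. The other is the argument by which random linear codes are shown to have small covering radius; see \cite{CHLL}.

The last section has some remarks and a problem about solvable groups, which our method does not reach.

\section{The group and its finite subgroups}\label{S:group}

Intervals are intervals of integers, $\bF_2$ is the field with two elements, and $C$ denotes an absolute constant which may change from line to line. An unadorned norm on a group algebra is the reduced $\ca$-norm. It does not change on passing to a larger group.

For finite sets $I,J\subseteq\bZ$, let $V_{I,J}$ be the additive group of $I\times J$ matrices over $\bF_2$, let $H_I:=\GL(\bF_2^I)$, and let
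\[
K_{I,J}:=V_{I,J}\rtimes H_I,\qquad (v,h)(v',h')=(v+hv',hh').
\]
The $j$-th column of $v$ is written $v_j$. Extending $v$ by zero and $h$ by the identity, we regard these groups as increasing in $I$ and $J$. Their union $L$ is locally finite.

Let $\Omega$ be the set of pairs $(z,x)$ of finitely supported functions $\bZ\to\bF_2$. Then $L$ acts faithfully on $\Omega$ by
\[
(v,h)\cdot(z,x)=(hz+vx,\,x).
\]
For $k=(r,M)\in\bZ^2$, let $U^k$ be the permutation of $\Omega$ which translates $z$ by $r$ and $x$ by $M$. It conjugates $K_{I,J}$ onto $K_{I+r,J+M}$.

\begin{definition}\label{D:group}
We set $G:=(L\times L)\rtimes\bZ^2$, where $k\in\bZ^2$ acts on both copies of $L$ as conjugation by $U^k$. The corresponding element of $G$ is also denoted by $U^k$.
\end{definition}

The group $G$ acts on $\Omega\times\Omega$, and it is elementary amenable. It is finitely generated, because $L$ is generated by the $\bZ^2$-conjugates of the two finite groups $V_{\{0\},\{0\}}$ and $H_{\{0,1\}}$.

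For the rest of this section we fix $I$ and $J$, and write $r=|I|\geq3$, $d=2^r$ and $K=K_{I,J}$.

\begin{lemma}\label{L:dim}
Every nontrivial irreducible representation $\rho$ of $H_I$ or of $K$ satisfies $d/4\leq\dim\rho\leq2^{r^2}$.
\end{lemma}

\begin{proof}
The upper bound holds because $K$ has an abelian subgroup of index $|H_I|\leq 2^{r^2}$. If $\rho$ is nontrivial on $V_{I,J}$, then its restriction contains the whole $H_I$-orbit of a nontrivial character, and such an orbit has at least $d-1$ elements. Otherwise $\rho$ is a faithful representation of the simple group $H_I$. This group contains $\bF_2^{r-1}\rtimes\GL_{r-1}(\bF_2)$, and the same reasoning gives $\dim\rho\geq 2^{r-1}-1$.
\end{proof}

The characters of $V_{I,J}$ are the maps $v\mapsto(-1)^{\sum\xi_{ij}v_{ij}}$, where $\xi$ is an $I\times J$ matrix. Thus $\bC[V_{I,J}]$ is the algebra of functions of $\xi$, and $H_I$ acts on $\xi$ by row operations. For $X\subseteq J$, let $q_X^{I,J}$ be the indicator of the set of those $\xi$ which have exactly one nonzero column, with the index of that column in $X$. It commutes with $H_I$. With $p_I:=|H_I|^{-1}\sum_{h\in H_I}h$ we therefore obtain a projection
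\[
e_X=e_X^{I,J}:=q_X^{I,J}\,p_I\in\bC[K].
\]
Fourier inversion on $V_{I,J}$ gives
\begin{equation}\label{E:psi}
e_X=\frac1{|K|}\sum_{g\in K}\psi_X(g)\,g,\qquad \psi_X(v,h):=\sum_{j\in X}\big(d\,1_{\{v_j=0\}}-1\big).
\end{equation}
For a uniformly distributed $(v,h)\in K$, the summands of $\psi_X$ are independent, with mean $0$ and variance $d-1$.

We identify a function on a group with the linear functional which it induces on the group algebra. For $Y\subseteq J$ put
\[
\omega_Y(v,h):=\#\{j\in Y: v_j=0\}=\frac{\psi_Y(v,h)+|Y|}{d}.
\]
If $\zeta_j\in\ell^2(\Omega)$ is the basis vector at the point $(0,1_{\{j\}})$, then
\begin{equation}\label{E:zeta}
\langle (v,h)\zeta_j,\zeta_{j'}\rangle=1_{\{j=j',\ v_j=0\}} .
\end{equation}
Hence $\omega_Y$ is a positive functional of norm $|Y|$. By \eqref{E:psi},
\begin{equation}\label{E:pair}
\omega_Y(e_X)=(1-1/d)\,|X\cap Y|.
\end{equation}

We will need to know that the projections of two overlapping subgroups multiply, up to a small error, to the projection of a larger one.

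\begin{lemma}\label{L:glue}
Let $I=I_1\cup I_2$ and $J=J_1\cup J_2$, where $|I\setminus I_1|=|I\setminus I_2|=a$. If $X\subseteq X'\subseteq J_1\cap J_2$, then
\[
\big\|e_X^{I_1,J_1}\,e_{X'}^{I_2,J_2}-e_X^{I,J}\big\|\leq 12\cdot 2^{a^2-r/2}.
\]
\end{lemma}

\begin{proof}
Put $I_0=I_1\cap I_2$, $p_i=p_{I_i}$, $q_1=q_X^{I_1,J_1}$, $q_2=q_{X'}^{I_2,J_2}$ and $q=q_X^{I,J}$. The product in question is $p_1q_1q_2p_2$. For an $I\times J$ matrix $\xi$, let $\xi_i$ be its restriction to $I_i\times J$, and let
\[
Z_i:=\{\xi:\rk\xi_0<\min(2,\rk\xi_i)\},\qquad i=1,2.
\]

We first check that $q_1q_2=q$ outside $Z_1\cup Z_2$. If either function is nonzero at $\xi$, then $\xi_0$ has at most one nonzero column; here we use $X'\subseteq J_1$. So both vanish when $\rk\xi_0\geq2$. If $\rk\xi_0\leq1$ and $\xi\notin Z_1\cup Z_2$, then $\xi_0,\xi_1,\xi_2$ and $\xi$ have the same row space. They therefore have the same set $W\subseteq J$ of indices of nonzero columns. Now $W$ is a singleton in $X$ if and only if $W\cap J_1$ is a singleton in $X$ and $W\cap J_2$ is a singleton in $X'$. So $q(\xi)=q_1q_2(\xi)$ in this case too.

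Next, $Z_i$ makes up a proportion at most $3\cdot2^{-|I_0|}$ of each $H_{I_i}$-orbit. To see this, fix a subspace of the column space of $\xi_i$ of dimension $\min(2,\rk\xi_i)$. If $h\xi\in Z_i$, then $hw$ vanishes on $I_0$ for one of the at most three nonzero vectors $w$ of that subspace. For each $w$ this happens for a proportion at most $2^{-|I_0|}$ of the $h\in H_{I_i}$. Since $p_i1_{Z_i}p_i$ is the product of $p_i$ with the orbit average of $1_{Z_i}$, we get $\|p_i1_{Z_i}\|^2\leq3\cdot2^{2a-r}$. Consequently
\[
\|p_1q_1q_2p_2-qp_1p_2\|=\|p_1(q_1q_2-q)p_2\|\leq 2\sqrt3\cdot2^{a-r/2}.
\]

Finally, $p_1p_2$ is the uniform measure on $H_{I_1}H_{I_2}$. For a nontrivial irreducible representation $\rho$ of $H_I$, the Plancherel formula and the bounds $2^{m^2}/4\leq|\GL_m(\bF_2)|\leq2^{m^2}$ give
\[
\dim\rho\cdot\|\rho(p_1p_2)\|^2\leq\frac{|H_I|\,|H_{I_0}|}{|H_{I_1}|\,|H_{I_2}|}\leq16\cdot2^{2a^2}.
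\]
By Lemma~\ref{L:dim}, $\|p_1p_2-p_I\|\leq8\cdot2^{a^2-r/2}$. Adding the two errors proves the lemma.
\end{proof}

\section{Polynomials that cannot be split}\label{S:rigid}

We use Bernstein's inequality \cite[Section 2.8]{Ver}. If $S$ is a sum of independent real random variables with mean zero and modulus at most $b$, then
\begin{equation}\label{E:Bern}
\bP(|S|>\lambda)\leq2\exp\Big(-\frac{\lambda^2}{2\,\bE S^2+2b\lambda/3}\Big).
\end{equation}

\begin{lemma}\label{L:sample}
Let $g,g_1,\dots,g_N$ be independent uniform elements of a finite group. Let $\psi$ be a real function on the group and $\rho$ a finite dimensional unitary representation. Assume that $\bE|\psi(g)\langle\rho(g)\zeta,\zeta'\rangle|^2\leq s^2$ for all unit vectors $\zeta,\zeta'$. If $t\geq\dim\rho$, then with probability at least $1-e^{-t}$,
\[
\Big\|\frac1N\sum_{i=1}^N\psi(g_i)\rho(g_i)-\bE\,\psi(g)\rho(g)\Big\|\leq C\Big(s\sqrt{\frac tN}+\|\psi\|_\infty\frac tN\Big).
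\]
\end{lemma}

\begin{proof}
The unit sphere has a $1/4$-net with at most $9^{2\dim\rho}$ points, and the norm of an operator is at most twice the largest modulus of its coefficients at pairs of net points. Apply \eqref{E:Bern} to the real and imaginary parts of one such coefficient. For a suitable $C$, its modulus exceeds half of the asserted bound with probability at most $4e^{-12t}$. It remains to note that $4\cdot9^{4t}e^{-12t}\leq e^{-t}$.
\end{proof}

The next lemma bounds the Sidon constant of a random set. Riesz products take care of most choices of signs. We pass from most choices to all of them by the squaring argument from the theory of covering codes \cite{CHLL}.

\begin{lemma}\label{L:Sidon}
Let $M$ be sufficiently large, let $M\leq n\leq M^2$, and let $z_1,\dots,z_n$ be independent uniform elements of $\bF_2^M$. With probability at least $1-e^{-M/20}$, all $c_1,\dots,c_n\in\bC$ satisfy
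\[
\sum_{i=1}^n|c_i|\leq24\sqrt{\frac nM}\ \max_{x\in\bF_2^M}\Big|\sum_{i=1}^nc_i(-1)^{x\cdot z_i}\Big|.
\]
\end{lemma}

\begin{proof}
Write $\bF_2^M=\bF_2^{M_0}\oplus\bF_2^{M_1}$ with $M_0=\lceil M/2\rceil$. Put $\chi_i(x)=(-1)^{x\cdot z_i}$ and $\theta=\sqrt{M/(8n)}$. For $\ep\in\{\pm1\}^n$ consider
\[
R_\ep:=\prod_{i=1}^n(1+\theta\ep_i\chi_i)\geq0 .
\]
Integrals will be averages over $\bF_2^{M_0}$. Call $\ep$ \textit{good} if $\int R_\ep\leq2$ and $\ep_i\int R_\ep\chi_i\geq\theta/2$ for all $i$.

A nonempty product of distinctly indexed $\chi_i$ is trivial on $\bF_2^{M_0}$ with probability $2^{-M_0}$. Expand $R_\ep$ and average over both $\ep$ and the $z_i$. Since distinct monomials in $\ep$ are orthogonal, each of the quantities $\int R_\ep-1$ and $\int R_\ep\chi_i-\theta\ep_i$ has mean square at most
\[
2^{-M_0}(1+\theta^2)^n\leq2^{-M/2}e^{M/8}\leq e^{-M/5}.
\]
Let $W_0\subseteq\{\pm1\}^n$ be the set of sign vectors which are not good, and let $u_0$ be its density. Chebyshev's inequality gives $\bE u_0\leq(1+4n\theta^{-2})e^{-M/5}\leq33M^3e^{-M/5}$.

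The values of $(\chi_1,\dots,\chi_n)$ at the basis vectors of $\bF_2^{M_1}$ are uniform elements $y_1,\dots,y_{M_1}$ of the group $\{\pm1\}^n$. They are independent of each other and of $W_0$. Let $W_l:=W_{l-1}\cap y_lW_{l-1}$, with density $u_l$. The conditional expectation of $u_l$ given $W_{l-1}$ is $u_{l-1}^2$. Put $\lambda=e^{M/10}$. By Markov's inequality, outside an event of probability $(66M^3+M)e^{-M/10}\leq e^{-M/20}$ we have
\[
\lambda u_0\leq\tfrac12,\qquad \lambda u_l\leq(\lambda u_{l-1})^2\quad(1\leq l\leq M_1).
\]
In that case $u_{M_1}\leq2^{-2^{M_1}}<2^{-n}$, so $W_{M_1}$ is empty.

Let now the $c_i$ be real, with signs $\ep_i\in\{\pm1\}$. Since $W_{M_1}$ is empty, there is $x'\in\bF_2^{M_1}$ for which $\ep':=(\ep_i\chi_i(x'))_i$ is good. Then
\[
\frac\theta2\sum_i|c_i|\leq\int R_{\ep'}(x)\sum_ic_i\chi_i(x+x')\,dx\leq2\max_x\Big|\sum_ic_i\chi_i(x)\Big|.
\]
This is the assertion with constant $12$. For complex scalars, treat real and imaginary parts separately.
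\end{proof}

We can now prove the main result of this section. The idea is to add to a given polynomial a large multiple of the difference between the uniform measure on $N$ random points of $K\times K$ and the product of its marginals. This difference has very small norm, because it vanishes in every irreducible representation of low dimension. A partial sum which splits it has large marginals, and Lemma~\ref{L:Sidon} detects them.

\begin{theorem}\label{T:rigid}
Let $r$ be sufficiently large and let $2^{3r^2}\leq M\leq2^{r^4}$. Put $d=2^r$, $\sigma=M^{1/3}$ and $K=K_{[1,r],[1,M]}$. Let $\X$ be a family of at most $r^{10}$ subsets of $[1,M]$, each with at most $r\sigma$ elements, and let
\[
f^0=\sum_{X\in\X}c_X\,e_X\otimes e_X,\qquad|c_X|\leq1 .
\]
Then there exists $f\in\bC[K\times K]$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] $\|f-f^0\|\leq d^{-1/5}$.
\item[\textup{(ii)}] For every $D\subseteq K\times K$ with $\|S_Df\|\leq1$ there is $m\in\{0,1\}$ so that
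\[
\big|(\omega_Y\otimes\omega_Y)(S_Df-mf^0)\big|\leq d^{-1/10}\sigma^2\quad\text{for all }Y\in\X.
\]
One may take $m=0$ if $S_Df=0$, and $m=1$ if $S_Df=f$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $\sigma\geq2^{r^2}$ exceeds any fixed power of $d$ when $r$ is large. Set
\[
\Lambda:=\sigma d^{9/8},\qquad N:=\lceil M\sigma^2d^{3/4}\rceil\leq M^2 .
\]
Choose $a_1,\dots,a_N,b_1,\dots,b_N$ in $K$ independently and uniformly. We write $\avg$ for an average over indices in $[1,N]$, and define
\begin{gather*}
\tau:=\avg_i(a_i\otimes b_i)-\avg_{i,l}(a_i\otimes b_l),\\
e_X^a:=\avg_i\psi_X(a_i)a_i,\qquad e_X^b:=\avg_i\psi_X(b_i)b_i .
\end{gather*}

\medskip
\noindent\textbf{Claim.} With positive probability all of the following hold, together with the analogues of (a), (b) and (d) for the $b_i$.
\begin{itemize}
\item[(a)] $|\psi_X(a_i)|\leq r^3\sqrt{d\sigma}$ for all $X\in\X$ and all $i$.
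\item[(b)] $\|e_X^a-e_X\|\leq1/d$ for all $X\in\X$.
\item[(c)] $\|\Lambda\tau\|\leq C\sqrt r\,d^{-1/4}$.
\item[(d)] $\sum_i|c_i|\leq C\sigma d^{7/8}\,\big\|\sum_ic_ia_i\big\|$ for all $c_1,\dots,c_N\in\bC$.
\end{itemize}

\smallskip
\noindent\textit{Proof of Claim.} We show that each statement fails with probability tending to $0$ as $r\to\infty$, uniformly in the other data.

By \eqref{E:Bern}, a single inequality in (a) fails with probability at most $2e^{-r^5/3}$. There are at most $r^{10}2^{2r^4}$ of them.

For (b) and (c) we apply Lemma~\ref{L:sample} with $t=4rM$ to irreducible representations of $K$ and of $K\times K$. Their dimensions are at most $t$, by Lemma~\ref{L:dim}. There are at most $|K|^2\leq2^{t}$ of them for each group, so we may take a union bound over them and over $X$. Observe that $t/N\leq4r/\sigma^2\leq d^{-2}$. In (b) both $s^2$ and $\|\psi_X\|_\infty$ can be bounded by $rd\sigma$. In view of \eqref{E:psi} we obtain
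\[
\|e_X^a-e_X\|\leq C\big(r\sqrt{d/\sigma}+r^2d/\sigma\big)\leq1/d .
\]
For (c), let $\rho,\rho'$ be irreducible representations of $K$. If either is trivial, then $(\rho\otimes\rho')(\tau)=0$. If neither is, then Schur's orthogonality relations and Lemma~\ref{L:dim} allow us to take $\psi=1$ and $s=4/d$ for the irreducible representation $\rho\otimes\rho'$ of $K\times K$. For $\rho$ and $\rho'$ themselves we take $s=1$. This gives
\[
\|(\rho\otimes\rho')(\tau)\|\leq\frac Cd\sqrt{\frac tN}+\frac{Ct}N\leq\frac Cd\sqrt{\frac{rM}{N}} .
\]
Since $\Lambda\sqrt{M/N}\leq d^{3/4}$, statement (c) follows.

For (d), partition $[1,N]$ into $d-1$ classes according to the first row $w\neq0$ of the $H_{[1,r]}$-component of $a_i$. By Chebyshev's inequality, with probability tending to $1$ all classes have size between $N/(2d)$ and $2N/d$, and hence between $M$ and $M^2$. Conditionally on the partition, the first rows $z_i$ of the $V$-components of the $a_i$ are independent and uniform in $\bF_2^M$. So we may assume that Lemma~\ref{L:Sidon} holds for every class. For $x\in\bF_2^M$, the function
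\[
(v,h)\longmapsto\frac1d\sum_{z\in\bF_2^r}(-1)^{(hz+vx)_1}(-1)^{w\cdot z}
\]
is a coefficient, at two unit vectors, of the permutation representation of $K$ given by $z\mapsto hz+vx$. Its value at $a_i$ is $(-1)^{x\cdot z_i}$ if $i$ lies in the class of $w$, and $0$ otherwise. Therefore the sum of the $|c_i|$ over one class is at most $C\sqrt{N/(dM)}\,\|\sum_{i=1}^Nc_ia_i\|$. Summing over the classes gives the constant $C\sqrt{dN/M}\leq C\sigma d^{7/8}$. This proves the Claim.

\medskip
Fix elements as in the Claim and define
\[
f:=\Lambda\tau+\sum_{X\in\X}c_X\,e_X^a\otimes e_X^b .
\]
By (b) and (c), $\|f-f^0\|\leq C\sqrt r\,d^{-1/4}+3r^{10}/d\leq d^{-1/5}$, which is (i). In particular
\begin{equation}\label{E:ff0}
|(\omega_Y\otimes\omega_Y)(f-f^0)|\leq r^2d^{-1/5}\sigma^2,\qquad Y\in\X .
\end{equation}
This justifies the last sentence of (ii).

Put $\Psi_{il}:=\sum_Xc_X\psi_X(a_i)\psi_X(b_l)$. The trivial representation annihilates $e_X$, so (b) gives $|\avg_l\psi_X(b_l)|\leq1/d$. Together with (a) this shows that
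\begin{equation}\label{E:Psi}
|\Psi_{il}|\leq r^{16}d\sigma\leq\Lambda/2,\qquad|\avg_l\Psi_{il}|\leq\sigma .
\end{equation}
Assume that $\|S_Df\|\leq1$, and let $\ep_{il}:=1_D(a_i,b_l)$. Then
\[
S_Df=\avg_{i,l}\big(\Lambda\ep_{ii}\,a_i\otimes b_i-(\Lambda-\Psi_{il})\ep_{il}\,a_i\otimes b_l\big).
\]
Apply the trivial representation to the second factor. The result is an element $\sum_ic_ia_i$ of norm at most $1$, where
\[
Nc_i=\avg_l\big((\Lambda-\Psi_{il})(\ep_{ii}-\ep_{il})\big)+\ep_{ii}\avg_l\Psi_{il}.
\]
For a fixed $i$ the numbers $\ep_{ii}-\ep_{il}$ are all nonnegative or all nonpositive. Moreover $\operatorname{Re}(\Lambda-\Psi_{il})\geq\Lambda/2$. So (d) and \eqref{E:Psi} give
\[
\frac\Lambda2\avg_{i,l}|\ep_{ii}-\ep_{il}|\leq\sum_i|c_i|+\sigma\leq C\sigma d^{7/8}=C\Lambda d^{-1/4}.
\]
Exchanging the two factors, we also get $\avg_{i,l}|\ep_{ll}-\ep_{il}|\leq Cd^{-1/4}$. It follows that $\avg_{i,l}|\ep_{ii}-\ep_{ll}|\leq Cd^{-1/4}$. Hence for a suitable $l_0$, the number $m:=\ep_{l_0l_0}$ satisfies
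\[
\avg_i|\ep_{ii}-m|\leq Cd^{-1/4},\qquad\avg_{i,l}|\ep_{il}-m|\leq Cd^{-1/4}.
\]

Thus $y:=S_Df-mf$ is supported on the points $(a_i,b_l)$ and has $\ell^1$-norm at most $C\Lambda d^{-1/4}=C\sigma d^{7/8}$. By (a),
\[
d^{-2}\,|(\psi_Y\otimes\psi_Y)(y)|\leq Cr^6d^{-1/8}\sigma^2,\qquad Y\in\X .
\]
The functionals $\omega_Y$ and $\psi_Y/d$ differ by $|Y|/d$ times the trivial character. So $\omega_Y\otimes\omega_Y-d^{-2}\psi_Y\otimes\psi_Y$ has norm at most $3r^2\sigma^2/d$, while $\|y\|\leq r^{10}+2$. Combining these estimates with \eqref{E:ff0} gives (ii) for large $r$.
\end{proof}

\section{Idempotent multipliers along a chain of progressions}\label{S:chain}

For a function $m$ on a finite set $B\subseteq\bZ^2$, let
\[
\|m\|_B:=\sup\Big\{\Big|\sum_{k\in B}\kappa(k)m(k)\Big|\ :\ \kappa\colon B\to\bC,\ \Big\|\sum_{k\in B}\kappa(k)U^k\Big\|\leq1\Big\}.
\]
By the Hahn--Banach theorem, this is the least norm of a measure on $\bT^2$ whose Fourier transform agrees with $m$ on $B$.

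We are going to apply Theorem~\ref{T:rigid} at every point $(r,M)$ of a chain of overlapping progressions, and the errors $2^{-r/10}$ will have to be summable. Since $M$ must be much larger than $2^r$, the chain has to advance in long strides. We achieve this by repeatedly changing the basis of the progressions.

Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers. Set
\[
s_n:=\lfloor\sqrt n\rfloor,\qquad r_n:=\lfloor n^{1/6}\rfloor,\qquad M_n:=\sum_{1\leq i<n}F_{s_i},
\]
and define affine maps $\phi_n\colon\bZ^3\to\bZ^2$ by
\[
\phi_n(z):=\big(r_n+z_1,\ M_n+z_2F_{s_n}+z_3F_{s_n+1}\big).
\]
Then $\phi_{n+1}=\phi_n\circ\gamma_n$, where $\gamma_n$ is one of the four affine bijections
\begin{equation}\label{E:moves}
z\mapsto(z_1+\delta,\ z_2+1,\ z_3),\qquad z\mapsto(z_1+\delta,\ z_3+1,\ z_2+z_3),\qquad\delta\in\{0,1\},
\end{equation}
of $\bZ^3$. For $n\geq3$ let $\ell_n:=\lfloor\log\log n\rfloor$ and
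\begin{align*}
P_n&:=\{z_2F_{s_n}+z_3F_{s_n+1}:|z_2|,|z_3|\leq\ell_n\},\\
B_n&:=\phi_n\big([-\ell_n,\ell_n]^3\big)=[r_n-\ell_n,r_n+\ell_n]\times(M_n+P_n).
\end{align*}
For $n\geq4$ we have $(2s_n-1)F_{s_n-1}\leq M_n\leq nF_{s_n}$. Therefore
\begin{equation}\label{E:growth}
\log M_n\asymp\sqrt n\asymp r_n^3,\qquad\max P_n=o(M_n),\qquad 2^{|B_n|}=n^{o(1)}.
\end{equation}

Here is the result of Green and Sanders, in the case that we need.

\begin{theorem}[Green and Sanders \cite{GS}]\label{T:GS}
For every $A$ there is $T(A)$ with the following property. If $\nu$ is a measure on $\bT^3$ with $\|\nu\|\leq A$ and $\hat\nu(\bZ^3)\subseteq\{0,1\}$, then $\hat\nu$ is a sum of at most $T(A)$ functions of the form $\pm1_{z+\Delta}$, where $z\in\bZ^3$ and $\Delta$ is a subgroup of $\bZ^3$.
\end{theorem}

By a \textit{cube of side $R$} we mean the image of $[0,R-1]^3$ under an affine bijection of $\bZ^3$.

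\begin{lemma}\label{L:gap}
For every $A$ there is $R_A$ so that, for each $\nu$ as in Theorem~\ref{T:GS}, the means of $\hat\nu$ over the cubes of side at least $R_A$ are either all smaller or all larger than $1/\sqrt2$.
\end{lemma}

\begin{proof}
Let $\Delta\leq\bZ^3$ have index $q\in\bN\cup\{\infty\}$. We claim that a coset of $\Delta$ has density $1/q+O(1/R)$ in each cube of side $R$, with an absolute implied constant. It is enough to consider the standard cube. Take the elements of $\Delta$ whose first $i-1$ coordinates vanish, and let $q_i$ be the index in $\bZ$ of the group of their $i$-th coordinates. Then $q=q_1q_2q_3$. Given the first $i-1$ coordinates of a point of the coset, the possible $i$-th coordinates form a coset of index $q_i$ in $\bZ$. Of these, $R/q_i+O(1)$ lie in $[0,R-1]$. This proves the claim.

By Theorem~\ref{T:GS}, the means of $\hat\nu$ over all cubes of side at least $R$ are within $CT(A)/R$ of a single number. That number is a sum of $T(A)$ elements of $\{0\}\cup\{\pm1/q:q\in\bN\}$. Such sums form a compact set of rationals, which has positive distance from $1/\sqrt2$.
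\end{proof}

\begin{proposition}\label{P:chain}
There exist $n_0$ and positive integers $A_n\to\infty$ with the following property. Let $n_1\geq n_0$, and let $m\colon\bigcup_{n\geq n_1}B_n\to\{0,1\}$ be identically $0$ on $B_{n_1}$ and identically $1$ on some later set $B_{n_2}$. Then $\|m\|_{B_n}>A_n$ for some $n\geq n_1$.
\end{proposition}

\begin{proof}
We may assume that the integers $R_A$, $A\in\bN$, increase with $A$. Let $Q_A:=[0,R_A-1]^3$, and let $\widetilde Q_A$ be the union of $Q_{A+1}$ and its images under the four maps \eqref{E:moves}.

There is an integer $\ell(A)$ with $\widetilde Q_A\subseteq[-\ell(A),\ell(A)]^3$ and with the following property. Whenever $\|\mu\|\leq A$ and $\hat\mu$ is $\{0,1\}$-valued on $[-\ell(A),\ell(A)]^3$, there is $\nu$ as in Theorem~\ref{T:GS} with $\hat\nu=\hat\mu$ on $\widetilde Q_A$. If not, take counterexamples for larger and larger boxes, and let $\nu$ be the weak$^*$ limit of a subsequence. Then $\|\nu\|\leq A$, and $\hat\nu$ is $\{0,1\}$-valued. It agrees on $\widetilde Q_A$ with the transforms of all but finitely many terms of the subsequence, which is absurd.

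Since $\ell_n\to\infty$, we can choose $n_0$ and $A_n\to\infty$ so that $\ell_n\geq\ell(A_n)$ and $A_{n+1}-A_n\in\{0,1\}$ for all $n\geq n_0$.

Suppose that $m$ is as in the statement and $\|m\|_{B_n}\leq A_n$ for all $n\geq n_1$. On $[-\ell_n,\ell_n]^3$ the function $m\circ\phi_n$ is then the transform of a measure on $\bT^3$ of norm at most $A_n$, because $\phi_n$ is affine. Let $t_n$ be its mean over $Q_{A_n}$. Then $t_{n+1}$ is its mean over $\gamma_n(Q_{A_{n+1}})$. Both cubes lie in $\widetilde Q_{A_n}$ and have side at least $R_{A_n}$. By Lemma~\ref{L:gap}, $t_n$ and $t_{n+1}$ lie on the same side of $1/\sqrt2$. This is impossible, since $t_{n_1}=0$ and $t_{n_2}=1$.
\end{proof}

\section{The group $G$ does not have the R\'ev\'esz property}\label{S:main}

Fix $n_1\geq n_0$, large enough for the asymptotic estimates in this section, and let $\B:=\bigcup_{n\geq n_1}B_n$. For $k=(r,M)\in\B$ we write $d_k=2^r$ and $K_k=K_{[1,r],[1,M]}$, and we write $e^k_X$ for the projection $e_X$ in $\bC[K_k]$. By \eqref{E:growth}, the pair $(r,M)$ satisfies the hypotheses of Theorem~\ref{T:rigid}, and
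\begin{equation}\label{E:sum}
\sum_{k\in\B}d_k^{-1/10}\leq\sum_{n\geq n_1}|B_n|\,2^{-(r_n-\ell_n)/10}\leq\frac1{100}.
\end{equation}

A \textit{test of level $n\geq n_1$} is a pair $\iota=(n,m_\iota)$, where $m_\iota\colon B_n\to\{0,1\}$ satisfies $\|m_\iota\|_{B_n}>A_n$. There are at most $n^{o(1)}$ tests of level $n$. For each of them choose a function $\kappa_\iota$ on $\bZ^2$, supported in $B_n$, with
\begin{equation}\label{E:kappa}
\Big\|\sum_k\kappa_\iota(k)U^k\Big\|\leq\frac1{A_n},\qquad\sum_{k\in B_n}\kappa_\iota(k)m_\iota(k)=1 .
\end{equation}
In particular $|\kappa_\iota|\leq1$.

We give each test of level $n$ its own two sets of columns,
\[
X_\iota:=x_\iota+P_n+\big[1,\lceil M_n^{1/3}\rceil\big],\qquad X_\iota':=X_\iota-M_n+P_n,
\]
where $x_\iota$ is an integer between $0.4M_n$ and $0.6M_n$. We choose these integers successively, in order of level, so that the sets $X_\iota$ are pairwise disjoint and the sets $X'_\iota$ are pairwise disjoint. This is possible because at level $n$ the earlier choices exclude at most $n^3M_n^{2/3}=o(M_n)$ values of $x_\iota$. Four translates of $P_n$ cover $P_n+P_n$, and so
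\begin{equation}\label{E:doubling}
|X'_\iota|\leq4|X_\iota|.
\end{equation}

For $k=(r,M)\in\B$ and a test $\iota$ of level $n$, put
\[
Y_{\iota,k}:=X_\iota\cap(X'_\iota+M).
\]
Since $P_n$ is symmetric, $Y_{\iota,k}=X_\iota$ whenever $k\in B_n$. Call $\iota$ and $k$ \textit{incident} if $Y_{\iota,k}\neq\emptyset$. In that case $M=(1+o(1))M_n$, and so $n\asymp(\log M)^2\asymp r^6$ by \eqref{E:growth}. It follows that each test is incident to finitely many points of $\B$, that $k$ is incident to at most $r^{10}$ tests, and that incident pairs satisfy
\begin{equation}\label{E:size}
X_\iota\subseteq[1,M],\qquad\tfrac12M^{1/3}\leq|X_\iota|\leq rM^{1/3}.
\end{equation}
For each $k\in\B$ we may therefore apply Theorem~\ref{T:rigid} to the family of all nonempty sets $Y_{\iota,k}$ and to
\[
f_k^0:=\sum_{\iota\text{ incident to }k}\kappa_\iota(k)\,e^k_{Y_{\iota,k}}\otimes e^k_{Y_{\iota,k}} .
\]
Let $f_k\in\bC[K_k\times K_k]$ be the resulting polynomial, and put $f_k=0$ for $k\notin\B$.

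By the \textit{$k$-th component} of $y\in\ca_r(G)$ we mean the image of $yU^{-k}$ under the conditional expectation onto $\ca_r(L\times L)$. Its norm is at most $\|y\|$.

\begin{lemma}\label{L:exists}
There is $f\in\ca_r(G)$ whose $k$-th component is $f_k$ for every $k\in\bZ^2$.
\end{lemma}

\begin{proof}
The sequences $r_n':=r_n-\lfloor r_n^{1/4}\rfloor$ and $M_n':=\lfloor3M_n/4\rfloor$ are nondecreasing. For a test $\iota$ of level $n$, define projections in $\bC[L\times L]$ by
\[
\alpha_\iota:=\Big(e_{X_\iota}^{[1,r_n'],\,[1,M_n']}\Big)^{\otimes2},\qquad
\beta_\iota:=\Big(e_{X'_\iota}^{[1-r_n',0],\,[1-M_n',0]}\Big)^{\otimes2}.
\]
If $I\subseteq\tilde I$, $J\subseteq\tilde J$ and $X\cap\tilde X=\emptyset$, then $q_X^{I,J}q_{\tilde X}^{\tilde I,\tilde J}=0$. Indeed, a nonzero column of a submatrix is part of a nonzero column of the whole matrix. Hence the $\alpha_\iota$ are mutually orthogonal, and so are the $\beta_\iota$. Since $A_n\to\infty$, it follows from \eqref{E:kappa} that the series
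\[
\tilde f:=\sum_\iota\alpha_\iota\Big(\sum_k\kappa_\iota(k)U^k\Big)\beta_\iota
\]
converges in norm. The $k$-th component of $\tilde f$ is the finite sum
\[
\tilde f_k=\sum_\iota\kappa_\iota(k)\,\alpha_\iota\,U^k\beta_\iota U^{-k},
\]
which is zero for $k\notin\B$.

Let $\iota$ have level $n$ and let $k=(r,M)\in B_n$. Then
\[
U^k\beta_\iota U^{-k}=\Big(e_{X'_\iota+M}^{[r-r_n'+1,r],\,[M-M_n'+1,M]}\Big)^{\otimes2}.
\]
We have $X_\iota\subseteq X'_\iota+M\subseteq[M-M_n'+1,M_n']$ and $0\leq r-r_n'\leq2r_n^{1/4}$. So Lemma~\ref{L:glue}, with $I=[1,r]$ and $J=[1,M]$, gives
\[
\big\|\alpha_\iota\,U^k\beta_\iota U^{-k}-e^k_{X_\iota}\otimes e^k_{X_\iota}\big\|\leq d_k^{-1/3}.
\]
Consequently $\|\tilde f_k-f_k^0\|\leq r^{10}d_k^{-1/3}$. By Theorem~\ref{T:rigid}(i), $\|f_k-\tilde f_k\|\leq2d_k^{-1/5}$, and these numbers are summable by \eqref{E:sum}. We can thus take
\[
f:=\tilde f+\sum_{k\in\B}(f_k-\tilde f_k)U^k.\qedhere
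\]
\end{proof}

\begin{theorem}[Failure of R\'ev\'esz's theorem for an amenable group]\label{T:main}
Let $G$ be the finitely generated elementary amenable group of Definition~\ref{D:group}. There exist $f\in\ca_r(G)$ and $\ep>0$ so that
\[
\|f-S_Ef\|\geq\ep\quad\text{for every finite set }E\subseteq G .
\]
In particular, $G$ does not have the R\'ev\'esz property.
\end{theorem}

\begin{proof}
Let $f$ be as in Lemma~\ref{L:exists}. Choose $\ep\in(0,1/100)$ smaller than the modulus of every nonzero coefficient of the finitely many polynomials $f_k$, $k\in B_{n_1}$. Suppose that $E$ is finite and that $y:=f-S_Ef$ has norm less than $\ep$.

For $k\in\B$ the $k$-th component of $y$ is
\[
y_k=S_{D_k}f_k,\qquad D_k:=\{g\in K_k\times K_k:gU^k\notin E\},
\]
and all other components are zero. Since $\|y_k\|\leq1$, Theorem~\ref{T:rigid}(ii) provides a number $m(k)\in\{0,1\}$ for each $k\in\B$. For $k\in B_{n_1}$ the choice of $\ep$ forces $y_k=0$, and we take $m(k)=0$. For all but finitely many of the other $k$ we have $y_k=f_k$, and for these we take $m(k)=1$. By Proposition~\ref{P:chain} there is $n\geq n_1$ for which $\iota:=(n,m|_{B_n})$ is a test.

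Let $\pi$ be the permutation representation of $G$ on $\ell^2(\Omega)\otimes\ell^2(\Omega)$. Because $G$ is amenable, $\pi$ extends to $\ca_r(G)$. Put
\[
\eta:=\sum_{j\in X_\iota}\zeta_j,\qquad\eta':=\sum_{j\in X'_\iota}\zeta_j,\qquad\Phi:=\big\langle\pi(\,\cdot\,)(\eta'\otimes\eta'),\,\eta\otimes\eta\big\rangle .
\]
By \eqref{E:doubling}, $\|\Phi\|\leq|X_\iota|\,|X'_\iota|\leq4|X_\iota|^2$. For $k=(r,M)$ we have $U^k\zeta_j=\zeta_{j+M}$. So \eqref{E:zeta} shows that
\[
\Phi\big((g,g')U^k\big)=\omega_{Y_{\iota,k}}(g)\,\omega_{Y_{\iota,k}}(g'),\qquad k\in\B,\quad g,g'\in K_k .
\]
The series $\sum_ky_kU^k$ is Fej\'er summable to $y$, and only finitely many $k\in\B$ are incident to $\iota$. Hence
\[
\Phi(y)=\sum_{k\text{ incident to }\iota}\big(\omega_{Y_{\iota,k}}\otimes\omega_{Y_{\iota,k}}\big)(y_k).
\]

For a fixed $k$ the sets $Y_{\iota',k}$ are pairwise disjoint, and $Y_{\iota,k}=X_\iota$ whenever $\kappa_\iota(k)\neq0$. Therefore \eqref{E:pair} gives
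\[
\big(\omega_{Y_{\iota,k}}\otimes\omega_{Y_{\iota,k}}\big)(f_k^0)=\kappa_\iota(k)\,(1-1/d_k)^2\,|X_\iota|^2 .
\]
By Theorem~\ref{T:rigid}(ii) and \eqref{E:size}, replacing $y_k$ by $m(k)f_k^0$ changes the $k$-th term of $\Phi(y)$ by at most $4d_k^{-1/10}|X_\iota|^2$. Using \eqref{E:kappa} and \eqref{E:sum} we conclude that
\[
\Big|\frac{\Phi(y)}{|X_\iota|^2}-1\Big|=\Big|\frac{\Phi(y)}{|X_\iota|^2}-\sum_{k\in B_n}\kappa_\iota(k)m(k)\Big|\leq\sum_{k\in\B}\Big(4d_k^{-1/10}+\frac2{d_k}\Big)\leq\frac6{100}.
\]
On the other hand $|\Phi(y)|\leq4\ep|X_\iota|^2<\frac4{100}|X_\iota|^2$. This contradiction proves the theorem.
\end{proof}

If $G$ is a subgroup of $\Gamma$, then $\ca_r(G)\subseteq\ca_r(\Gamma)$ and $S_Ef=S_{E\cap G}f$. This gives the following.

\begin{corollary}
No countable group containing $G$ has the R\'ev\'esz property.
\end{corollary}

\section{Concluding remarks and open problems}

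\noindent(i) Theorem~\ref{T:main} depends on the weights being exactly $0$ or $1$, and on the use of the operator norm. Indeed, let $\Gamma$ be amenable and let $f\in\ca_r(\Gamma)$. F\o lner sets give finitely supported positive definite functions $m_i\colon\Gamma\to[0,1]$ with $\sum_gm_i(g)\hat f(g)g\to f$. So $f$ always lies in the closed convex hull of its partial sums. Moreover, apply these multipliers to $f-S_Ff$ for a finite set $F$, and then use the Bernoulli rounding lemma of \cite[Section 4]{MV}. For each $p<\infty$ and each $\delta>0$ this gives a finite set $E\supseteq F$ with
\[
\|f-S_Ef\|_p\leq C_p\|f-S_Ff\|_2+\delta .
\]
Thus the element of Theorem~\ref{T:main} is a limit of its partial sums in every noncommutative $L^p$-space with $p<\infty$.

\medskip
\noindent(ii) The proof of Theorem~\ref{T:rigid} needs finite subgroups with no nontrivial representations of small dimension, and these do not occur in solvable groups. We do not know the answer to the following.

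\begin{problem}
Is there a solvable group without the R\'ev\'esz property? In particular, does the lamplighter group $(\bZ/2\bZ)\wr\bZ$ have the property?
\end{problem}

\begin{thebibliography}{9}

\bibitem{CHLL} G.~Cohen, I.~Honkala, S.~Litsyn and A.~Lobstein, \textit{Covering codes}, North-Holland, Amsterdam, 1997.

\bibitem{Coh} P.~J.~Cohen, \textit{On a conjecture of Littlewood and idempotent measures}, Amer. J. Math. \textbf{82} (1960), 191--212.

\bibitem{Gow} W.~T.~Gowers, \textit{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

\bibitem{GS} B.~Green and T.~Sanders, \textit{A quantitative version of the idempotent theorem in harmonic analysis}, Ann. of Math. (2) \textbf{168} (2008), 1025--1054.

\bibitem{HHP} K.~Hamm, B.~Hayes and A.~Petrosyan, \textit{Rearranged Fourier series and generalizations to non-commutative settings}, 13th International Conference on Sampling Theory and Applications (SampTA), 2019.

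\bibitem{MV} T.~Mei and S.~Vargas-Loaiza, \textit{Fourier rearrangements on discrete groups: $L^p$ and operator-norm subsequence convergence}, preprint (2026), arXiv:2609.15823.

\bibitem{Rev} Sz.~Gy.~R\'ev\'esz, \textit{Rearrangements of Fourier series}, J. Approx. Theory \textbf{60} (1990), 101--121.

\bibitem{Uly} \textit{The solution to Ul'yanov's problem on rearrangements of Fourier series}, preprint (2026), arXiv:2612.36759.

\bibitem{Ver} R.~Vershynin, \textit{High-dimensional probability}, Cambridge University Press, Cambridge, 2018.

\end{thebibliography}

\end{document}
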